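\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vect}{vec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title{Least squares and cross-validation\\ in the spiked model with missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical way to fit a low-rank matrix to noisy and incomplete data, \emph{rank-constrained least squares}:
$$\min_{\rank(L)\le k}\ \sum_{i,j}(Y_{ij}-A_{ij}L_{ij})^2 .$$
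The known weights $A_{ij}$ may be the indicators of the observed entries. There is no penalty and no bound on the entries of $L$. Does a minimizer exist, and how accurate is it?

The problem is NP-hard in the worst case. Even on random data, matrices of arbitrarily large norm reduce the loss by the same order as the best fit. We show that such matrices are suboptimal when a fixed fraction of the entries is observed at random. A minimizer exists with high probability, and we find the exact limiting error of all minimizers. The result holds for weak and strong signals, and when $k$ exceeds the true rank.

As a consequence, one SVD asymptotically solves the problem unless the signal is very strong. We also find the limit of Wold's cross-validation curve and the rank that it selects.
\end{abstract}

\section{Introduction}

The subject of this paper is a low-rank matrix $X\in\R^{n\times p}$ seen through known weights and additive noise:
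$$Y=A\odot X+Z .$$
Here $\odot$ is the entrywise product. If $A_{ij}\in\{0,1\}$, this is a model for missing data, since an entry with $A_{ij}=0$ says nothing about $X$. Other weights describe entries measured with unequal precision.

The most direct estimator of $X$ minimizes
$$\cL(L)=\|Y-A\odot L\|_F^2$$
over all matrices $L$ of rank at most $k$. For Gaussian noise it is the maximum likelihood estimator. With equal weights it is a truncated singular value decomposition (SVD), whose error in high dimensions is well understood.

With missing entries, two things go wrong. The infimum need not be attained, and computing it is NP-hard already for $k=1$ \citep{gillis}. Moreover, a low-rank matrix can be moderate on the observed entries and huge on the others, so a small loss does not by itself imply a small error. We know of no earlier result on the existence or the error of the unconstrained global minimizer when the noise is as large as the signal. We settle both questions for i.i.d.\ weights with a fixed distribution.

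\subsection{Motivation}

\subsubsection{Noisy matrix completion}

For noiseless data, nuclear norm minimization is now known to need only the optimal order of observations \citep{hariri,yan}. With noise, the theory keeps the fit away from spiky matrices in one of several ways. \citet{kmo} add an incoherence penalty. \citet{negahban} and \citet{klopp} bound the entries of the fit. \citet{ma} follow gradient descent from a spectral starting point, and \citet{chen} obtain the sharp error constant for debiased estimators. The last two works require the signal to dominate the noise. These results allow a vanishing sampling rate, which ours do not, but they do not describe the global minimizer of $\cL$.

\subsubsection{PCA with missing data}

Minimizing $\cL$ is a standard definition of principal component analysis (PCA) for incomplete or weighted data \citep{gabriel,srebroj}. When signal and noise are comparable, however, the exact results concern a different procedure: fill in zeros, rescale, and take an SVD. See \citet{km}, \citet{nadakuditi}, \citet{dls} and \citet{cheng}. Gaussian equivalence for likelihood-based methods is known when the coordinates of the factors are restricted to a bounded set \citep{kxz,gjk}. Removing that restriction is our main task.

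\subsubsection{Cross-validation}

\citet{wold} proposed to choose the number of components by holding out scattered entries and predicting them from the rest. This creates missing data even in a complete matrix. It also forces us to fit ranks that are too large. An alternative holds out whole blocks \citep{owen}. \citet{perry} compared the two schemes by simulation and derived spiked-model asymptotics for the block scheme. For scattered entries, \citet{jin} proved consistency of a version based on EM iterates when all factors are strong. To our knowledge, the case of weak factors has remained open.

\subsection{Our contributions}

We start from an idea of \citet{dls}. They backproject the data, which here means forming $A\odot Y$. They show that the fluctuation of the squared weights has a negligible effect on a delocalized low-rank signal, so the backprojected data follow an ordinary spiked model. We apply this idea to the \emph{error} $L-X$ of every candidate fit. To do so, we must prove that good fits have delocalized errors.

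Our results are:
\begin{enumerate}
\item With high probability the least squares estimator exists. We find the limit of its loss and of its squared error, uniformly over all approximate minimizers (Thm.~\ref{main}). The main technical step is a bound on what a small set of rows can gain by distorting the fit (Lemma~\ref{strip}).
\item Unless the signal is very strong, the truncated SVD of the backprojected data is an approximate global minimizer. Under an eigenvalue gap, all approximate minimizers are close to it (Thm.~\ref{svd}).
\item We derive the limit of Wold's cross-validation curve with $K$ random folds. It selects the error-minimizing rank unless a spike lies in an explicit window, whose width is of order $1/K$ (Thm.~\ref{cv}).
\end{enumerate}

\section{Least squares and backprojection}

\subsection{The estimator}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\|\cdot\|_{2,\infty}$ for the largest row norm. The $a$-th singular value of $M$ is $\sigma_a(M)$, and $[M]_k$ is a best rank-$k$ approximation of $M$.

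For a candidate $L$, let $H=L-X$. Minimizing $\cL$ is the same as maximizing the \emph{gain}
$$\Delta(H)=\cL(X)-\cL(L)=2\langle Z,A\odot H\rangle-\|A\odot H\|_F^2 .$$
Numerical methods do not return exact minimizers, so we study the whole set
$$\mathcal M_k(\eta)=\Big\{L:\ \rank(L)\le k,\ \ \cL(L)\le\inf_{\rank(L')\le k}\cL(L')+\eta n\Big\}.$$

\subsection{Motivation I: from weighted to unweighted least squares}

Let $\delta=\E A_{ij}^2$, and let $E$ have entries $A_{ij}^2-\delta$. Then
\begin{equation}\label{split}
\Delta(H)=\underbrace{2\langle A\odot Z,H\rangle-\delta\|H\|_F^2}_{\Delta^\circ(H)}-\langle E,H\odot H\rangle .
\end{equation}
The term $\Delta^\circ$ is maximized by a truncated SVD of
$$Y^\circ=X+\delta^{-1}A\odot Z .$$
The last term of \eqref{split} is negligible when $H$ has low rank and small entries. This suggests that least squares behaves like ordinary PCA of $Y^\circ$.

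\subsection{Motivation II: spiky fits}

The last term of \eqref{split} is not always negligible. Take $X=0$, weights in $\{0,1\}$, and an unobserved position $(i,j)$. Let $u$ be the $j$-th column and $v$ the $i$-th row of $A\odot Z$, and put
$$L_t=t\,(e_i+u/t)(e_j+v/t)^\top .$$
As $t\to\infty$, this rank-one matrix diverges and fits all observed entries of row $i$ and column $j$. Its gain approaches about $\delta(n+p)$. The maximum of $\Delta^\circ$ is about $(\sqrt n+\sqrt p)^2$, which has the same order. The contest is therefore decided by constants, and there are many mixtures of the two kinds of fit.

We will show the following. If a few rows gain an amount $\Gamma$, they constrain the row space of the fit, and the other rows lose at least $(1+\sqrt{n/p})\Gamma$. For columns the factor is $1+\sqrt{p/n}$. The reciprocals of these two factors sum to one. This is exactly what is needed to exclude both effects at once.

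\section{Derivation of the limiting error}

\subsection{The asymptotic theory of the least squares fit}

Our assumptions are as follows.
\begin{enumerate}
\item {\bf Dimensions.} $n,p\to\infty$ with $p/n\to\gamma\in(0,\infty)$. The true rank $r$ and the fitted rank $k$ are fixed.
\item {\bf Weights.} The $A_{ij}$ are i.i.d.\ with a fixed law on $[0,1]$, and $\delta=\E A_{ij}^2>0$.
\item {\bf Noise.} The $Z_{ij}$ are i.i.d.\ and independent of $A$. They have a fixed sub-Gaussian law with mean zero and variance one.
\item {\bf Delocalized signal.} $X=U\diag(s_1,\dots,s_r)V^\top$ is the SVD of a deterministic matrix, with $s_1\ge\dots\ge s_r>0$ and $\|U\|_{2,\infty},\|V\|_{2,\infty}\le n^{-1/2+o(1)}$.
\item {\bf Spike strengths.} $\delta s_a^2/n\to\ell_a\in[0,\infty]$. We set $\ell_a=0$ for $a>r$, and write $r_\infty$ for the number of infinite $\ell_a$.
\end{enumerate}

Assumption 4 restricts the truth and not the fit. It holds with high probability for Gaussian factors. Assumption 5 allows weak and strong factors together, with no bound on the condition number. Unit noise variance is only a normalization, because the estimator is scale equivariant.

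Define, with $1/\infty=0$,
$$
\nu(\ell)=\begin{cases}1+\gamma+\gamma/\ell,&\ell>\sqrt\gamma,\\ (1+\sqrt\gamma)^2-\ell,&\ell\le\sqrt\gamma,\end{cases}
\qquad
e(\ell)=\begin{cases}1+\gamma+3\gamma/\ell,&\ell>\sqrt\gamma,\\ (1+\sqrt\gamma)^2+\ell,&\ell\le\sqrt\gamma,\end{cases}
$$
and
$$\cV_k(\ell)=\sum_{a\le k}\nu(\ell_a)-\sum_{a>k}\ell_a,\qquad \cR_k(\ell)=\sum_{a\le k}e(\ell_a)+\sum_{a>k}\ell_a .$$
We omit the argument $\ell=(\ell_1,\ell_2,\dots)$ when it is clear. Throughout,
$$m=\lceil n^{0.9}\rceil,\qquad \mu=n^{-0.4}\log n .$$

\begin{theorem}[Least squares in the spiked model]\label{main}
Under Assumptions 1--5, let $k\ge r_\infty$.
\begin{enumerate}
\item $n^{-1}\sup_{\rank(L)\le k}\Delta(L-X)\to\cV_k$ in probability. The supremum is attained with probability tending to one.
\item For every $\ep>0$ there is $\eta>0$ such that, with probability tending to one, every $L\in\mathcal M_k(\eta)$ satisfies
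$$\Big|\frac{\delta}{n}\|L-X\|_F^2-\cR_k\Big|\le\ep .$$
\item On the same event, every $L\in\mathcal M_k(\eta)$ has $m$ rows and $m$ columns that together carry at most $\ep n$ of $\|L-X\|_F^2$, and outside of which $|L_{ij}-X_{ij}|\le\mu$.
\end{enumerate}
\end{theorem}

See Sec.~\ref{pf_main} for the proof. The formula for $\cR_k$ is the known error of the truncated SVD with complete data \citep{perry,gavish}. What is new is that it holds for the global minimizers of the weighted problem, with the sampling rate entering only through $\delta$.

For example, if $k=r$ and $\delta s_r^2/n\to\infty$ at any speed, the squared error is $(1+o(1))\,r(n+p)/\delta$. This matches the oracle benchmark of \citet{candes}. Each superfluous component adds $(\sqrt n+\sqrt p)^2/\delta$.

\subsection{Computing the fit by one SVD}

The matrix $Y^\circ$ is not observable, but the normalized backprojection $\tilde Y=\delta^{-1}A\odot Y$ is. Call a random matrix $\hat L$ of rank at most $k$ an \emph{asymptotic minimizer} if $\cL(\hat L)$ exceeds the infimum by $o_P(n)$.

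\begin{theorem}[Least squares and backprojected PCA]\label{svd}
Under Assumptions 1--5, let $k\ge\max(r_\infty,1)$.
\begin{enumerate}
\item $[Y^\circ]_k$ is an asymptotic minimizer. If $s_1\le n^{1-c}$ for some $c>0$, so is $[\tilde Y]_k$.
\item If $\ell_k>\max(\ell_{k+1},\sqrt\gamma)$, every asymptotic minimizer satisfies $\|\hat L-[Y^\circ]_k\|_F^2=o_P(n)$.
\end{enumerate}
\end{theorem}

The proof is in Sec.~\ref{pf_svd}. In particular, for bounded spikes, iterating from the spectral estimate to a global minimizer does not change the limiting error.

\section{Out-of-sample error and cross-validation}

Fix $K\ge2$ and $k_{\max}\ge r$. We use the version of Wold's method with random folds.
\begin{enumerate}
\item \emph{Split}: Assign each position $(i,j)$ to one of $K$ folds, uniformly and independently.
\item \emph{Fit}: For each fold $f$ and $0\le k\le k_{\max}$, set the weights in fold $f$ to zero. Compute an asymptotic minimizer $\hat L_k^{f}$ of the resulting loss, without using the entries of $Y$ in fold $f$. For $k<r_\infty$, any matrix of rank at most $k$ computed without those entries will do.
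\item \emph{Output}: A minimizer $\hat k$ of
$$\mathrm{CV}(k)=\sum_{f=1}^K\ \sum_{(i,j)\in f}\big(Y_{ij}-A_{ij}(\hat L^f_k)_{ij}\big)^2 .$$
\end{enumerate}
Positions with $A_{ij}=0$ only add a constant to the curve. Let
$$\ell_*=\tfrac12\Big(1+\gamma+\sqrt{(1+\gamma)^2+12\gamma}\Big).$$
Then $e(\ell)<\ell$ exactly when $\ell>\ell_*$. By Thm.~\ref{main}, the rank with the smallest limiting error is $\#\{a:\ell_a>\ell_*\}$, provided no spike equals $\ell_*$.

\begin{theorem}[Wold's cross-validation]\label{cv}
Under Assumptions 1--5, let $\ell'_a=(1-1/K)\ell_a$. For each $k\le k_{\max}$,
$$\frac{\mathrm{CV}(k)-\|Z\|_F^2}{n}\ \to\ \frac{K}{K-1}\,\cR_k(\ell')$$
in probability, where the limit is $+\infty$ for $k<r_\infty$. If no $\ell'_a$ equals $\ell_*$, then with probability tending to one
$$\hat k=\#\{a:\ell_a>\ell_*K/(K-1)\}.$$
\end{theorem}

The proof is in Sec.~\ref{pf_cv}. Apart from these ties, cross-validation never overshoots the best rank. It falls short by the number of spikes between $\ell_*$ and $\ell_*K/(K-1)$. For square matrices and five folds this window is $(3,3.75)$, while a spike already separates from the noise spectrum at $\ell=1$.

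\section{Conclusion}

At a fixed sampling rate, rank-constrained least squares needs no incoherence constraint. Its global minimizers exist and have the same limiting error as PCA in an equivalent complete-data model. This also determines the behavior of Wold's cross-validation.

Several questions remain. We do not treat growing ranks, or weights whose law varies across rows and columns. We make no claim about local minima or about EM from an arbitrary start. Finally, if $\delta\to0$, a single row contains only $o(n)$ observations. Excluding a spiky row would then require an analysis on a finer scale than ours.

\section{Proofs}

\subsection{Proof of Thm.~\ref{main}}\label{pf_main}

Constants $C,c>0$ may depend on $\gamma,k,r,\ell$ and the laws of the entries. They do not depend on $n$, or on the parameter $t$ used below unless we write $C_t$.

We write w.h.p.\ for probability $1-o(1)$, and w.o.p.\ for probability at least $1-\exp(-n^{1-o(1)})$. An intersection of $\exp(Cm\log n)$ events that hold w.o.p., uniformly, again holds w.o.p. An error $o(n)$ in such a statement means that it holds with error $\ep n$ for every fixed $\ep>0$. We use standard concentration inequalities from \citet{vershynin}. In particular, $\|E\|$ and $\|A\odot Z\|$ are at most $C\sqrt n$ w.o.p. A submatrix is identified with its extension by zeros, so that $\Delta$ is additive over disjoint blocks.

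The first lemma gives rough bounds that hold for all low-rank matrices. It is proved in Sec.~\ref{pf_unif}.

\begin{lem}[Uniform bounds]\label{unif}
Fix $\kappa\ge1$. W.h.p., every $H$ of rank at most $\kappa$ has the following properties.
\begin{enumerate}
\item $\big|\|A\odot H\|_F^2-\delta\|H\|_F^2\big|\le C\sqrt n\,\|H\|_\infty\|H\|_F$.
\item $\langle Z,A\odot H\rangle\le C\sqrt{n\log n}\,\|A\odot H\|_F$. If $H$ is supported on $m$ rows and $m$ columns, then $\Delta(H)\le Cm\log n$.
\item There are sets $I,J$ of size $m$ such that $|H_{ij}|\le C\|A\odot H\|_F/m$ for all $i\notin I$, $j\notin J$.
\end{enumerate}
\end{lem}

If $k=0$, then $r_\infty=0$ and $H=-X$ has $\|H\|_\infty\le n^{-1/2+o(1)}$. The theorem then follows from Lemma~\ref{unif}(1), since $\langle Z,A\odot X\rangle=O_P(\sqrt n)$. So assume $k\ge1$.

For sets $I,J$ of size $m$, we call $I^c\times J^c$ the \emph{bulk}, and $I\times J^c$ and $I^c\times J$ the \emph{strips}. Let $X_0=X_{I^cJ^c}$, and let $\cH_{IJ}$ be the set of bulk matrices $H_0$ with
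$$\rank(X_0+H_0)=k,\qquad \|H_0\|_\infty\le\mu,\qquad \|H_0\|_F^2\le n\log^2n .$$
For such $H_0$, put $L_0=X_0+H_0$. Let $\Gamma_1\ge0$ be the supremum of $\Delta(S)$ over matrices $S$ on $I\times J^c$ whose rows lie in the row space of $L_0$. Define $\Gamma_2$ in the same way for $I^c\times J$ and the column space.

Given $c_0>0$, call $H_0$ \emph{degenerate} if at least one of the following holds:
\begin{itemize}
\item $\sqrt\delta\,\sigma_k(L_0)\le\sqrt n/2$;
\item $\|A_{iJ^c}\odot x\|\le c_0$ for some $i\in I$ and some unit vector $x$ in the row space of $L_0$;
\item $\|A_{I^cj}\odot x\|\le c_0$ for some $j\in J$ and some unit vector $x$ in the column space of $L_0$.
\end{itemize}

\begin{lem}[Upper bound]\label{bulk}
There are $C,c_0>0$ such that for each fixed $t\in(0,1]$ the following holds w.o.p., for all $I,J$ of size $m$ and all $H_0\in\cH_{IJ}$.
\begin{enumerate}
\item $\Delta(H_0)+(1+t)(\Gamma_1+\Gamma_2)\le n(\cV_k+Ct^2)$.
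\item If $H_0$ is degenerate, then $\Delta(H_0)\le n(\cV_k-c_0)$.
\end{enumerate}
\end{lem}

\begin{lem}[Lower bound]\label{lower}
W.h.p., $\sup_{\rank(L)\le k}\Delta(L-X)\ge n\cV_k-o(n)$.
\end{lem}

These are proved in Secs.~\ref{pf_bulk} and \ref{pf_lower}. We now deduce the theorem.

\medskip\noindent{\bf Step 1: splitting a good fit.}
Let $L$ have rank $k$ and all its $k\times k$ minors nonzero. Suppose that $H=L-X$ satisfies $\Delta(H)\ge n(\cV_k-1)$. We apply Lemma~\ref{unif} with $\kappa=k+r$. Part 2 gives $\|A\odot H\|_F^2\le Cn\log n$. Part 3 gives $I,J$ such that $H_0=H_{I^cJ^c}$ has $\|H_0\|_\infty\le\mu$. Part 1 then gives $\|H_0\|_F^2\le Cn\log n$. Hence $H_0\in\cH_{IJ}$.

Let $U_I$ denote the rows of $U$ in $I$, and let $^+$ denote the pseudoinverse. Put $N_1=U_IU_{I^c}^+$ and $N_2=V_JV_{J^c}^+$. By Assumption 4, $\|N_1\|,\|N_2\|\le n^{-0.05+o(1)}$, and
$$X_{IJ^c}=N_1X_0,\qquad X_{I^cJ}=X_0N_2^\top,\qquad X_{IJ}=N_1X_0N_2^\top .$$
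Set $S_1=L_{IJ^c}-N_1L_0$ and $S_2=L_{I^cJ}-L_0N_2^\top$. Since $\rank(L_0)=\rank(L)$, the rows of $S_1$ lie in the row space of $L_0$, the columns of $S_2$ lie in its column space, and $L_{IJ}=L_{IJ^c}L_0^+L_{I^cJ}$. Therefore
\begin{equation}\label{blocks}
\begin{gathered}
H_{IJ^c}=S_1+N_1H_0,\qquad H_{I^cJ}=S_2+H_0N_2^\top,\\
H_{IJ}=S_1L_0^+S_2+S_1N_2^\top+N_1S_2+N_1H_0N_2^\top .
\end{gathered}
\end{equation}
The matrices $N_1H_0$ and $H_0N_2^\top$ have bounded rank and Frobenius norm at most $n^{0.45+o(1)}$. By the bounds on $\|A\odot Z\|$ and $\|A\odot H\|_F$, dropping them changes the gains of the strips by $o(n)$. The block $I\times J$ gains at most $Cm\log n$. Thus
\begin{equation}\label{three}
\Delta(H)\le\Delta(H_0)+\Delta(S_1)+\Delta(S_2)+o(n).
\end{equation}

\medskip\noindent{\bf Step 2: the strips are negligible.}
Since $\Delta(S_i)\le\Gamma_i$, \eqref{three} and Lemma~\ref{bulk}(1) give
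\begin{equation}\label{margin}
\Delta(H)+t(\Gamma_1+\Gamma_2)\le n(\cV_k+Ct^2).
\end{equation}
The matrices $L$ with nonzero minors are dense among those of rank at most $k$, and $t$ is arbitrary. With Lemma~\ref{lower}, this proves the limit in part 1.

Now suppose $\Delta(H)\ge n(\cV_k-t^2)$. Then \eqref{margin} gives $\Gamma_1+\Gamma_2\le Ctn$, and \eqref{three} gives $\Delta(H_0)\ge n(\cV_k-Ct)$. Also
$$\Delta(S_i)=2\Delta(S_i/2)-\tfrac12\|A\odot S_i\|_F^2\le2\Gamma_i-\tfrac12\|A\odot S_i\|_F^2 .$$
Inserting this in \eqref{three} and using $\Delta(H_0)\le n(\cV_k+Ct^2)$ yields $\|A\odot S_i\|_F^2\le Ctn$.

For small $t$, Lemma~\ref{bulk}(2) shows that $H_0$ is not degenerate. Hence $\|S_i\|_F\le\|A\odot S_i\|_F/c_0$ and $\|L_0^+\|\le Cn^{-1/2}$. By Lemma~\ref{unif}(1), we also have
$$\Delta(H_0)\le C\sqrt n\,\|H_0\|_F-\delta\|H_0\|_F^2+o(n).$$
With \eqref{blocks}, these facts give
\begin{equation}\label{deloc}
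\|H_0\|_\infty\le\mu,\qquad \|H_0\|_F^2\le Cn,\qquad \|H-H_0\|_F^2\le Ctn .
\end{equation}
These conditions are closed, and there are finitely many pairs $I,J$. So they hold, for some $I,J$, for every $L$ of rank at most $k$ with $\Delta(H)>n(\cV_k-t^2)$. W.h.p.\ this includes all of $\mathcal M_k(t^2/2)$, which proves part 3. That set is nonempty, closed and bounded, so the supremum is attained.

We record a consequence of \eqref{deloc} and Lemma~\ref{unif}(1). Let $A'$ be any weight matrix satisfying Assumption 2, possibly dependent on $A$ and $Z$, with $\delta'=\E A_{ij}'^2$. Then w.h.p.
\begin{equation}\label{iso}
\big|\|A'\odot H\|_F^2-\delta'\|H\|_F^2\big|\le C\sqrt t\,n\quad\text{for all }L\in\mathcal M_k(t^2/2).
\end{equation}

\medskip\noindent{\bf Step 3: the error.}
For $\tau>0$, let $\phi(\tau)=\tau^2\cV_k(\ell/\tau^2)$. The function $\nu$ is continuously differentiable, and direct computation gives $\phi'(1)-\phi(1)=\cR_k$. Apply part 1 to the signal $X/\tau$. W.h.p., for all $L$ of rank at most $k$,
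$$2\tau\langle Z,A\odot H\rangle-\|A\odot H\|_F^2=\tau^2\Delta(H/\tau)\le n\phi(\tau)+o(n).$$
For $L\in\mathcal M_k(\eta)$, subtract $\Delta(H)\ge n(\phi(1)-\eta)-o(n)$ to get
$$2(\tau-1)\langle Z,A\odot H\rangle\le n\big(\phi(\tau)-\phi(1)+\eta\big)+o(n).$$
Taking $\tau=1\pm\sqrt\eta$ shows that $2\langle Z,A\odot H\rangle/n$ is arbitrarily close to $\phi'(1)$ when $\eta$ is small. Hence $\|A\odot H\|_F^2/n$ is arbitrarily close to $\phi'(1)-\phi(1)=\cR_k$. Part 2 now follows from \eqref{iso} with $A'=A$. \qed

\subsection{Proof of Lemma \ref{unif}}\label{pf_unif}

Our parameter sets are unbounded, so we discretize them by counting sign patterns, as \citet{saj} did for low-rank matrices. We use the theorem of \citet{warren} in the form given by \citet{alon}: $N\ge q$ real polynomials of degree at most $d$ in $q$ variables take at most $(8edN/q)^q$ sign patterns in $\{-,0,+\}^N$.

\begin{lem}[Nets]\label{net}
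Consider at most $n^{C}$ functions on a set $\mathcal T\subset\R^q$, each bounded by $n^C$ in absolute value. Suppose each is a ratio of polynomials of degree at most $C$, with denominator positive on $\mathcal T$. Then $\mathcal T$ splits into at most $\exp(C'q\log n)$ cells on which every function varies by at most $n^{-10}$.
\end{lem}

\begin{proof}
For each function $f/g$, take the polynomials $f-yg$ with $y\in n^{-10}\mathbb Z$ and $|y|\le n^C$. Let the cells be the sets of constant sign pattern.
\end{proof}

A \emph{net} will mean a choice of one point from each cell.

\medskip\noindent{\bf Part 1.} Since $\rank(H\odot H)\le\kappa^2$,
$$|\langle E,H\odot H\rangle|\le\kappa\|E\|\,\|H\odot H\|_F\le C\sqrt n\,\|H\|_\infty\|H\|_F .$$

\noindent{\bf Part 2.} Condition on $A$, and write $H$ as a product of two factors with $q=\kappa(n+p)$ entries in total. Apply Lemma~\ref{net} to the entries of $A\odot H$ on the set where $\|A\odot H\|_F=1$. At each net point, $\langle Z,A\odot H\rangle$ is sub-Gaussian with bounded parameter. A union bound gives the first claim, since $\|Z\|_F\le Cn$ makes the discretization error negligible.

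For a fixed $m\times m$ block we have $q=2\kappa m$, and there are at most $\exp(Cm\log n)$ blocks. The same argument gives $\langle Z,A\odot H\rangle\le C\sqrt{m\log n}\,\|A\odot H\|_F$, which implies the second claim.

\medskip\noindent{\bf Part 3.} We use bases of maximal volume, as in \citet{goreinov}. Let $m_1=\lfloor m/\kappa\rfloor$, and choose disjoint sets of rows $I_1,\dots,I_{m_1}$ successively. At each step, take from the remaining rows of $H$ a basis of their span with maximal volume. By Cramer's rule, a row that is never chosen is, for every $s$, a combination of the rows in $I_s$ with coefficients in $[-1,1]$. Choose column sets $J_1,\dots,J_{m_1}$ in the same way, and enlarge the two unions to sets $I,J$ of size $m$. Then
$$H_{ij}^2\le\kappa^2\|H_{I_sJ_{s'}}\|_F^2\qquad\text{for all }i\notin I,\ j\notin J\text{ and all }s,s'.$$

Pick $c>0$ with $\Pr(A_{11}\ge c)\ge c$. Call a block $I_s\times J_{s'}$ good if all its weights are at least $c$. For a fixed choice of the sets, the blocks are good independently, each with probability at least $c^{\kappa^2}$. So at least $c^{\kappa^2}m_1^2/2$ are good, except with probability $e^{-c'm^2}$. There are at most $\exp(Cm\log n)$ choices of the sets, so w.h.p.\ this holds for all of them. Summing the last display over the good blocks proves the claim. \qed

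\subsection{Comparison with a Gaussian model}

Let $G$ be a standard Gaussian matrix independent of $(A,Z)$, and put
$$\Delta^G(H)=2\sqrt\delta\,\langle G,H\rangle-\delta\|H\|_F^2 .$$
The next lemma uses Lindeberg's method with a smoothed maximum \citep{chatterjee}. We apply it to exponential moments, in order to allow a union bound.

\begin{lem}[Gaussian comparison]\label{comp}
Fix $\kappa$. Let $\cH$ be a nonempty deterministic set of matrices of rank at most $\kappa$, with $\|H\|_\infty\le\mu$ and $\|H\|_F^2\le n\log^2n$. Let $b:\cH\to\R$ be deterministic and bounded. There is a number $\bar M$ such that w.o.p., uniformly in $\cH$ and $b$,
$$\sup_{\cH}(\Delta+b)=\bar M+o(n),\qquad \sup_{\cH}(\Delta^G+b)=\bar M+o(n).$$
\end{lem}

\begin{proof}
By Lemma~\ref{net}, split $\cH$ into $\exp(Cn\log n)$ cells on which each entry varies by at most $n^{-10}$. From each cell take a point where $b$ is within one of its supremum over the cell. With $\omega=\log^2n$, and summing over these points, define
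$$F(x,y)=\omega^{-1}\log\sum_H\exp\Big\{\omega\Big(b(H)+\sum_{i,j}(2x_{ij}H_{ij}-y_{ij}H_{ij}^2)\Big)\Big\}.$$
Let $F_1$ be its value at $(x_{ij},y_{ij})=(A_{ij}Z_{ij},A_{ij}^2)$, and $F_2$ its value at $(\sqrt\delta G_{ij},\delta)$. W.o.p., the two suprema are within $Cn/\log n$ of $F_1$ and $F_2$, respectively.

Let $\lambda=\pm\log^{-3}n$. View $\varphi=e^{\lambda F}$ as a function of a single pair $(x,y)=(x_{ij},y_{ij})$. For $1\le u+v\le3$ and $0\le y\le1$,
$$|\partial_x^u\partial_y^v\varphi|\le C\omega^2\mu^{u+2v}\varphi,\qquad |\log\varphi(x,y)-\log\varphi(0,0)|\le2\mu|x|+\mu^2 .$$
Both laws of $(x,y)$ have $\E x=0$ and $\E x^2=\E y=\delta$. By Taylor expansion at the origin, the two expectations of $\varphi$ differ by at most $C\omega^2\mu^3\varphi(0,0)$. Each is at least $c\,\varphi(0,0)$. Replacing the pairs one at a time gives
$$\log\E e^{\lambda F_1}\le\log\E e^{\lambda F_2}+Cn^2\omega^2\mu^3=\log\E e^{\lambda F_2}+n^{0.8+o(1)} .$$

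As a function of $G$, $F_2$ has Lipschitz constant at most $2\sqrt n\log n$. With $\bar M=\E F_2$, Gaussian concentration gives $\log\E e^{\lambda F_2}\le\lambda\bar M+2\lambda^2n\log^2n$. Both error terms are $o(|\lambda|n)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}\label{pf_lower}

We use the following result of \citet{bgn}. Add a standard Gaussian matrix to a deterministic matrix of fixed rank, whose squared singular values divided by $n$ have finite limits $\ell_a$. For each fixed $a$, the $a$-th squared singular value of the sum, divided by $n$, converges in probability to $\nu(\ell_a)+\ell_a$.

Put $\bar Y=\sqrt\delta X+G$, so that $\Delta^G(H)=\|G\|_F^2-\|\bar Y-\sqrt\delta L\|_F^2$. Let $U_1$ consist of the first $r_\infty$ columns of $U$, and let $W_1$ be an orthonormal basis of the range of $\bar Y^\top U_1$. Project $\bar Y$ on the left onto the orthogonal complement of $U_1$, and write the result as $Y_2=X_2+G_2$. Then $G_2$ is independent of $W_1$.

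The matrix $X_2$ carries the finite spikes. Also $\|X_2W_1\|=o_P(\sqrt n)$, because $W_1$ approaches the span of the first $r_\infty$ columns of $V$. Let $\Psi_2$ consist of the top $k-r_\infty$ right singular vectors of $Y_2(I-W_1W_1^\top)$. Take $\sqrt\delta L=\bar Y\Psi\Psi^\top$ with $\Psi=[W_1,\Psi_2]$. Then
$$\Delta^G(H)=\|U_1^\top G\|_F^2+\|Y_2W_1\|_F^2+\big(\|G_2\|_F^2-\|Y_2\|_F^2\big)+\|Y_2\Psi_2\|_F^2 .$$
After division by $n$, the four terms converge in probability to
$$r_\infty\gamma,\qquad r_\infty,\qquad -\sum_{a>r_\infty}\ell_a,\qquad \sum_{r_\infty<a\le k}(\nu(\ell_a)+\ell_a).$$
Their sum is $\cV_k$. So the maximizer $H^G=\delta^{-1/2}[\bar Y]_k-X$ has gain at least $n\cV_k-o_P(n)$. Since $\|G\|\le C\sqrt n$, this also forces $\|H^G\|_F\le C\sqrt n$ w.h.p.

The law of $H^G$ is invariant under rotations on the left that fix $U$, and under rotations on the right that fix $V$. A Haar rotation of this kind sends any unit vector to its projection on $U$ (or $V$), plus a uniformly oriented vector of norm at most one in the complement. W.h.p.\ both parts have entries at most $n^{-1/2+o(1)}$. Applying this to the at most $k+r$ pairs of singular vectors of $H^G$ gives $\|H^G\|_\infty\le n^{-1/2+o(1)}\le\mu$ w.h.p.

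The claim now follows from Lemma~\ref{comp}, with $b=0$ and
$$\cH=\{H:\rank(X+H)\le k,\ \|H\|_\infty\le\mu,\ \|H\|_F^2\le n\log^2n\}. \eqno\qed$$

\subsection{Proof of Lemma \ref{bulk}}\label{pf_bulk}

The following estimate is the core of the paper. It is proved in Sec.~\ref{pf_strip}.

\begin{lem}[The price of a strip]\label{strip}
Let $G'$ be an $n'\times p'$ standard Gaussian matrix, with $n'\le n$ and $p'/n\to\gamma$. Let $(A',Z')$ be an $m\times p'$ block of $(A,Z)$, independent of $G'$, and let $\Delta$ denote the gain on this block. Let $W\in\R^{p'\times r}$ be deterministic, with orthonormal columns and $\|W\|_{2,\infty}\le n^{-1/2+o(1)}$.

For $\Psi\in\R^{p'\times k}$ with orthonormal columns, let $\rho_1^2\ge\dots\ge\rho_k^2$ be the eigenvalues of $\Psi^\top WW^\top\Psi$, and put
$$y_a=\sqrt{\gamma(1-\rho_a^2)},\qquad \Gamma(\Psi)=\sup_{P\in\R^{m\times k}}\Delta(P\Psi^\top).$$
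For each fixed $t\in(0,1]$, w.o.p., all such $\Psi$ satisfy
$$\|G'\Psi\|_F^2+(1+t)(1+\gamma^{-1/2})\,\Gamma(\Psi)\le n\sum_{a\le k}(1+y_a)^2+Ct^2n .$$
\end{lem}

Fix $I,J$. We first prove both claims of Lemma~\ref{bulk} with $\Delta^G(H_0)$ in place of $\Delta(H_0)$, keeping the true data on the strips. All estimates are uniform in $I,J$.

\medskip\noindent{\bf Step 1: separating the signal.}
By Assumption 4, $X_0$ has singular values $(1+o(1))s_a$, and its singular vector matrices $U_0,V_0$ still satisfy Assumption 4. On the bulk, put
$$\bar Y=\sqrt\delta X_0+G,\qquad B=\bar Y^\top U_0,\qquad G'=U_{0\perp}^\top G ,$$
where $U_{0\perp}$ is an orthonormal basis of the complement of $U_0$. Then $G'$ is independent of $B$. Let $W$ be the matrix of left singular vectors of $B$.

The component of $B$ along $V_0$ is $V_0(\sqrt\delta\diag(\sigma_a(X_0))+O_P(1))$. The remaining component is a standard Gaussian matrix on the complement of $V_0$. Hence w.h.p.
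\begin{equation}\label{typ}
\frac{\sigma_a(B)^2}{n}\to\ell_a+\gamma\ \ (a\le r),\qquad \frac{\|U_0^\top G\|_F^2}{n}\to r\gamma,\qquad \|W\|_{2,\infty}\le n^{-1/2+o(1)} .
\end{equation}
Let $\mathcal G$ be the event that \eqref{typ} and its transposed analogue hold, that $\|G\|\le C\sqrt n$, and that $\sigma_k(G')\ge0.99\sqrt n$. It depends only on $G$ and holds w.h.p. We work on $\mathcal G$ and apply Lemma~\ref{strip} conditionally on $B$.

Let $\Psi$ be an orthonormal basis of the row space of $L_0$, and let $\Pi=I-\Psi\Psi^\top$. Set $\rho_a=0$ for $a>k$. Then
\begin{align}
\Delta^G(H_0)&\le\|G\|_F^2-\|\bar Y\Pi\|_F^2=\|U_0^\top G\|_F^2-\|B^\top\Pi\|_F^2+\|G'\Psi\|_F^2\notag\\
&\le\|U_0^\top G\|_F^2-\sum_{a\le r}\sigma_a(B)^2(1-\rho_a^2)+\|G'\Psi\|_F^2 .\label{vn}
\end{align}
The second inequality is von Neumann's trace inequality.

\medskip\noindent{\bf Step 2: part 1.}
Insert \eqref{typ} and Lemma~\ref{strip} in \eqref{vn}, and collect the terms for each index $a$. An infinite $\ell_a$ may be replaced here by an arbitrarily large constant. After division by $n$:
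\begin{itemize}
\item an index $a\le\min(k,r)$ contributes $1+\gamma+2y_a-\ell_ay_a^2/\gamma$, whose maximum over $0\le y_a\le\sqrt\gamma$ is $\nu(\ell_a)$;
\item an index $k<a\le r$ contributes $-\ell_a$;
\item an index $r<a\le k$ has $\rho_a=0$ and contributes $(1+\sqrt\gamma)^2=\nu(0)$.
\end{itemize}
Therefore
\begin{equation}\label{one}
\Delta^G(H_0)+(1+t)(1+\gamma^{-1/2})\Gamma_1\le n(\cV_k+Ct^2).
\end{equation}
Transposition replaces $(n,\gamma,\ell)$ by $(p,1/\gamma,\ell/\gamma)$ and changes $n\cV_k$ only by $o(n)$. So \eqref{one} also holds with $(1+\gamma^{1/2})\Gamma_2$ in place of $(1+\gamma^{-1/2})\Gamma_1$. Average the two inequalities with weights $(1+\gamma^{-1/2})^{-1}$ and $(1+\gamma^{1/2})^{-1}$, which sum to one. This gives part 1 for $\Delta^G$.

The proof of \eqref{one} applies to every $L_0$ of rank $k$. So the maximum of $\Delta^G$ over all such $L_0$ is at most $n\cV_k+o(n)$.

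\medskip\noindent{\bf Step 3: part 2.}
Mirsky's inequality gives
$$\|\bar Y-\sqrt\delta L_0\|_F^2\ge\sum_{a>k}\sigma_a(\bar Y)^2+\big(\sigma_k(\bar Y)-\sqrt\delta\sigma_k(L_0)\big)^2 .$$
Since $\sigma_k(\bar Y)\ge\sigma_k(G')\ge0.99\sqrt n$, a fit with $\sqrt\delta\sigma_k(L_0)\le\sqrt n/2$ falls short of the maximum by at least $n/5$.

Next let $\tau>0$ be small. Suppose $\|\alpha\odot x\|\le\tau^2$, where $\alpha=A_{iJ^c}$, $i\in I$, and $x$ is a unit vector in the span of $\Psi$. Write $z=Z_{iJ^c}$. W.o.p., $\|\alpha\odot z\|^2\ge\delta p/2$ and $\|z\|^2\le2p$ for all $i\in I$. Put $x'=x+\tau(\alpha\odot z)/\|\alpha\odot z\|$. For small $\tau$,
$$\frac{\langle z,\alpha\odot x'\rangle}{\|\alpha\odot x'\|}\ge\frac{\tau\sqrt{\delta p/2}-\tau^2\sqrt{2p}}{\tau+\tau^2}\ge\frac{\sqrt{\delta p}}2 .$$
There is a matrix $\Psi'$ with orthonormal columns whose span contains $x'$, with $\|\Psi'-\Psi\|\le C\tau$. Fitting row $i$ by a multiple of $x'$ shows that $\Gamma(\Psi')\ge\delta p/4$.

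Apply Lemma~\ref{strip} to $\Psi'$. Passing back to $\Psi$ changes $\|G'\Psi\|_F^2$ by at most $C\tau n$, and each $y_a$ by at most $C\sqrt\tau$. For small fixed $\tau$ and $t$, we obtain
$$\|G'\Psi\|_F^2\le n\sum_{a\le k}(1+y_a)^2-\delta p/8 .$$
By \eqref{vn} and the calculation in Step 2, $\Delta^G(H_0)\le n\cV_k-\delta p/8+o(n)$. Columns are treated in the same way. This proves part 2 for $\Delta^G$, with a sufficiently small $c_0$.

\medskip\noindent{\bf Step 4: returning to the true bulk.}
The probability that $\mathcal G$ holds and these bounds fail is at most $\exp(-n^{1-o(1)})$. By Markov's inequality, w.o.p.\ over the data on the strips, the bounds hold with conditional probability at least $1/2$ over $G$.

Fix such strip data. The bulk of $(A,Z)$ is independent of them, while $\Gamma_1$, $\Gamma_2$ and degeneracy are now deterministic functions of $H_0$. Apply Lemma~\ref{comp} twice: to $\cH_{IJ}$ with $b=(1+t)(\Gamma_1+\Gamma_2)$, and to its degenerate subset with $b=0$. (An empty set needs no argument.) In each case $\bar M$ obeys the bound just proved, up to $o(n)$. Hence so does the supremum with $\Delta$, w.o.p. After adjusting $C$ and $c_0$, a union bound over $I,J$ finishes the proof. \qed

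\subsection{Proof of Lemma \ref{strip}}\label{pf_strip}

For $k=1$ one could use a Gaussian comparison inequality. For larger $k$, the strip couples the columns of $\Psi$ through matrices that do not commute. We handle this with a result of \citet[Cor.~2.2 and Lemma~2.4]{bbvh}, which rests on a formula of \citet{lehner}. Let $\mathcal X$ be a symmetric $d\times d$ matrix with centered, jointly Gaussian entries. Let $\sigma^2=\|\E\mathcal X^2\|$, and let $v^2$ be the operator norm of the covariance matrix of its entries. Then
\begin{equation}\label{bbvh}
\E\|\mathcal X\|\le\inf_{\mathcal Z\succ0}\lambda_{\max}\big(\mathcal Z^{-1}+\E[\mathcal X\mathcal Z\mathcal X]\big)+C\sqrt{v\sigma}\,(\log d)^{3/4}.
\end{equation}

Write $\psi_j\in\R^k$ for the rows of $\Psi$, and $\vect\Psi$ for their concatenation.

\begin{lem}[A Gaussian matrix on an ellipsoid]\label{ell}
Let $\mathcal C\succ0$ be a deterministic $p'k\times p'k$ matrix whose diagonal $k\times k$ blocks sum to at most $\Theta\prec I_k$. For fixed $\ep>0$, w.o.p.\ and uniformly in $\mathcal C,\Theta$, all $\Psi\in\R^{p'\times k}$ satisfy
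$$\|G'\Psi\|_F^2\le(1+\ep)\Big[(\vect\Psi)^\top\mathcal C^{-1}\vect\Psi+n\tr\big(\Psi(I-\Theta)^{-1}\Psi^\top\big)\Big].$$
\end{lem}

\begin{proof}
Let $\mathcal K=(\mathcal C^{-1}+I_{p'}\otimes n(I-\Theta)^{-1})^{-1}\preceq I/n$ and $\mathcal Y=(G'\otimes I_k)\mathcal K^{1/2}$. We must show that $\|\mathcal Y\|^2\le1+\ep$. Take
$$\mathcal Z_1=I_{n'}\otimes(I-\Theta)^{-1},\qquad \mathcal Z_2=\mathcal K^{-1/2}\mathcal C\mathcal K^{-1/2}.$$
Then
\begin{align*}
\mathcal Z_1^{-1}+\E[\mathcal Y\mathcal Z_2\mathcal Y^\top]&=I_{n'}\otimes\Big(I-\Theta+\sum_j\mathcal C_{jj}\Big)\preceq I,\\
\mathcal Z_2^{-1}+\E[\mathcal Y^\top\mathcal Z_1\mathcal Y]&=\mathcal K^{1/2}\big(\mathcal C^{-1}+I_{p'}\otimes n'(I-\Theta)^{-1}\big)\mathcal K^{1/2}\preceq I .
\end{align*}
Apply \eqref{bbvh} to the symmetric dilation of $\mathcal Y$, with $\mathcal Z=\diag(\mathcal Z_1,\mathcal Z_2)$. Since $\mathcal K\preceq I/n$, we have $\sigma\le C$ and $v\le Cn^{-1/2}$. Thus $\E\|\mathcal Y\|\le1+o(1)$. Finally, $\|\mathcal Y\|$ is $n^{-1/2}$-Lipschitz in $G'$, so Gaussian concentration applies.
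\end{proof}

We now prove Lemma~\ref{strip}. Put $\beta=(1+t)(1+\gamma^{-1/2})$. The plan is to choose an ellipsoid whose quadratic form contains $-\beta$ times the gain of the strip.

\medskip\noindent{\bf Step 1: parameters.}
For $0<\theta<1$,
$$\frac1{1-\theta}+\frac{y^2}\theta=(1+y)^2+\frac{(y-(1+y)\theta)^2}{\theta(1-\theta)} .$$
If $0<y\le\sqrt\gamma$, then $\theta=y/((1+y)(1+t))$ is at most $1/\beta$ and makes the last term at most $Ct^2$. If $y=0$, any small $\theta$ does so. By compactness, there is a finite set $\mathcal Q\subset(0,1/\beta]$, depending on $t$, such that each $y\in[0,\sqrt\gamma]$ has some $\theta\in\mathcal Q$ with
\begin{equation}\label{theta}
\frac1{1-\theta}+\frac{y^2}\theta\le(1+y)^2+Ct^2 .
\end{equation}

Let $\alpha_j,z_j\in\R^m$ be the columns of $A',Z'$, and let $w_j$ be the rows of $W$. A \emph{triple} consists of any $P\in\R^{m\times k}$, a symmetric $k\times k$ matrix $D\succeq t^2nI$, and $T\in\R^{r\times k}$ with $\|T\|\le p'/\min\mathcal Q$. For a triple, define
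\begin{gather*}
P_j=\diag(\alpha_j)P,\qquad Q_j=P_j^\top P_j,\qquad D_j=D+\beta Q_j,\qquad \bar\Theta=\sum_jD_j^{-1},\\
b_j=\beta P_j^\top z_j+T^\top w_j,\qquad \xi_j=D_j^{-1}b_j .
\end{gather*}
Let $\Xi$ have rows $\xi_j$. Note that
\begin{equation}\label{gain}
\Delta(P\Psi^\top)=\sum_j\big(2z_j^\top P_j\psi_j-\psi_j^\top Q_j\psi_j\big).
\end{equation}
A triple has $O(m)$ entries. Each quantity to which we apply Lemma~\ref{net} below is a rational function of bounded degree in these entries, with denominator $\det D_j>0$. So every net below has at most $\exp(Cm\log n)$ points.

\medskip\noindent{\bf Step 2: a uniform law of large numbers.}
We claim that w.o.p., for all triples,
\begin{equation}\label{lln}
\sum_jb_j^\top D_j^{-1}b_j\le\beta\big(p'k-\tr(D\bar\Theta)\big)+\frac1{p'}\tr(T\bar\Theta T^\top)+o(n).
\end{equation}
The left side has a quadratic, a linear and a constant term in $Z'$.

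The matrices $\beta P_jD_j^{-1}P_j^\top$ lie between $0$ and $I$, and their traces sum to $p'k-\tr(D\bar\Theta)$. The vectors $P_jD_j^{-1}T^\top w_j$ have total squared norm at most $C_tn$. Condition on $A'$ and take a net for the entries of these matrices and vectors. By the Hanson--Wright inequality and the sub-Gaussian tail bound, the quadratic and linear terms are within $\ep n$ of their means at each net point, except with probability $e^{-c(t,\ep)n}$. A union bound treats the whole net. The discretization error is negligible, since $\|Z'\|_F\le n$ w.o.p.

For the constant term, fix $a,a'\le r$ and put
$$c_j=W_{ja}W_{ja'}-\frac{\mathbf 1_{a=a'}}{p'},\qquad f(\alpha_j)=\frac{(TD_j^{-1}T^\top)_{aa'}}n .$$
Then $\sum_jc_j=0$, $\|c\|\le n^{-1/2+o(1)}$ and $|f|\le C_t$. The $\alpha_j$ are i.i.d., so $\sum_jc_jf(\alpha_j)$ has mean zero. Symmetrization, followed by a net for the values $f(\alpha_j)$ given $A'$, yields
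$$\E\sup_{P,D,T}\Big|\sum_jc_jf(\alpha_j)\Big|\le C_t\|c\|\sqrt{m\log n}+o(1)=o(1).$$
By the bounded differences inequality, the supremum is $o(1)$ w.o.p. Summing over $a,a'$ proves \eqref{lln}.

In particular, w.o.p.\ $\|\Xi\|_F^2\le(t^2n)^{-1}\sum_jb_j^\top D_j^{-1}b_j\le C_t$ for all triples.

\medskip\noindent{\bf Step 3: a uniform ellipsoid bound.}
Let $\Theta$ be one of the finitely many diagonal matrices with diagonal entries in $\mathcal Q$. We claim that w.o.p., for all triples with $\bar\Theta\preceq\Theta$ and all $\Psi$ with orthonormal columns,
\begin{equation}\label{center}
\|G'\Psi\|_F^2\le\sum_j(\psi_j-\xi_j)^\top D_j(\psi_j-\xi_j)+n\tr(I-\Theta)^{-1}+o(n).
\end{equation}

Condition on $(A',Z')$ such that $\|\Xi\|_F^2\le C_t$ for all triples. On the triples with $\bar\Theta\preceq\Theta$, take a net for the entries of $\Xi$ and of the $D_j^{-1}$. For a net point, marked by tildes, set
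$$\mathcal C=\bigoplus_j\tilde D_j^{-1}+2n^{-3}I+n^{-1/2}(\vect\tilde\Xi)(\vect\tilde\Xi)^\top .$$
Its diagonal blocks sum to at most $\Theta+n^{-1/4}I$. W.o.p., Lemma~\ref{ell} holds with this upper bound at all net points.

For any triple in the cell of the net point,
$$\mathcal C\succeq\bigoplus_jD_j^{-1}+n^{-3}I+n^{-1/2}(\vect\tilde\Xi)(\vect\tilde\Xi)^\top .$$
In general, if $\mathcal C\succeq\sum_i\mathcal C_i$ with $\mathcal C_i\succeq0$, and $x=\sum_i\mathcal C_i^{1/2}x_i$, then $x^\top\mathcal C^{-1}x\le\sum_i\|x_i\|^2$. Using $\Psi=(\Psi-\Xi)+(\Xi-\tilde\Xi)+\tilde\Xi$, we get
$$(\vect\Psi)^\top\mathcal C^{-1}\vect\Psi\le\sum_j(\psi_j-\xi_j)^\top D_j(\psi_j-\xi_j)+n^3\|\Xi-\tilde\Xi\|_F^2+n^{1/2}.$$
The last two terms are $o(n)$. Since $\|G'\Psi\|_F^2\le Cn$ w.o.p., the factor $1+\ep$ in Lemma~\ref{ell} costs at most $C\ep n$. This proves \eqref{center}.

\medskip\noindent{\bf Step 4: choosing the triple.}
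The rest of the argument is deterministic. Take any $\Psi$ and $P$. Multiplying both on the right by an orthogonal matrix, we may assume that $R=W^\top\Psi$ has $R^\top R=\diag(\rho_a^2)$. Choose $\theta_a\in\mathcal Q$ for $y_a$ as in \eqref{theta}, and set
$$\Theta=\diag(\theta_a),\qquad T=p'R\,\Theta^{-1}.$$
Let $D=D'+t^2nI$, where $D'$ maximizes the concave function
$$\sum_j\log\det(D'+t^2nI+\beta Q_j)-\tr(\Theta D')$$
over $D'\succeq0$. A maximizer exists because $\Theta\succ0$. The optimality conditions are
$$\bar\Theta\preceq\Theta,\qquad D'(\Theta-\bar\Theta)=0 .$$

Since $\bar\Theta\preceq p'D^{-1}$, we have $D'\Theta D'=D'\bar\Theta D'\preceq p'D'$. Thus $N=\Theta^{1/2}D'\Theta^{1/2}$ satisfies $N^2\preceq p'N$, and so $D'\preceq p'\Theta^{-1}$. As $I-\beta\Theta\succeq0$, it follows that
\begin{equation}\label{kkt}
\tr D-\beta\tr(D\bar\Theta)\le t^2nk+\tr\big(D'(I-\beta\Theta)\big)\le t^2nk+p'\tr\Theta^{-1}-\beta p'k .
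\end{equation}

Now expand the square in \eqref{center}. By \eqref{gain} and $\sum_j\psi_j\psi_j^\top=I$,
$$\|G'\Psi\|_F^2+\beta\Delta(P\Psi^\top)\le\tr D-2\tr(T^\top R)+\sum_jb_j^\top D_j^{-1}b_j+n\tr(I-\Theta)^{-1}+o(n).$$
We have $\tr(T^\top R)=p'\sum_a\rho_a^2/\theta_a$. The same quantity bounds $\tr(T\bar\Theta T^\top)/p'$ from above, because $\bar\Theta\preceq\Theta$. By \eqref{lln} and \eqref{kkt}, the right side is therefore at most
$$\sum_{a\le k}\Big(\frac n{1-\theta_a}+\frac{p'(1-\rho_a^2)}{\theta_a}\Big)+t^2nk+o(n).$$
Apply \eqref{theta} and take the supremum over $P$. \qed

\subsection{Proof of Thm.~\ref{svd}}\label{pf_svd}

The matrix $\sqrt\delta Y^\circ=\sqrt\delta X+\delta^{-1/2}A\odot Z$ satisfies Assumptions 1--5, with all weights equal to one and the same $\ell_a$. Its gain at $\sqrt\delta L$ is $\Delta^\circ(H)$ from \eqref{split}. So Thm.~\ref{main} applies to both $\Delta$ and $\Delta^\circ$, and both have maximum $n\cV_k+o_P(n)$. By \eqref{iso}, used in each model with $A'=A$, we have $\Delta(H)=\Delta^\circ(H)+o_P(n)$ at any asymptotic maximizer of either one. The two problems therefore have the same asymptotic maximizers, and $[Y^\circ]_k$ is among them.

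Next, $\tilde Y=Y^\circ+\delta^{-1}E\odot X$. As in \citet{dls},
$$\|E\odot X\|\le\|E\|\sum_{a\le r}s_a\|U_{\cdot a}\|_\infty\|V_{\cdot a}\|_\infty\le s_1n^{-1/2+o(1)}$$
w.h.p., which is $o(\sqrt n)$ if $s_1\le n^{1-c}$. The matrix $[\tilde Y]_k$ maximizes $\Delta^\circ(H)+2\langle E\odot X,H\rangle$. This function and $\Delta^\circ$ are both at most $C\sqrt n\|H\|_F-\delta\|H\|_F^2$, and both have maximum at least $-Cn$. So their maximizers have $\|H\|_F\le C\sqrt n$, where the two functions differ by $o(n)$. This proves part 1.

For part 2, let $\vartheta=\sigma_{k+1}(Y^\circ)/\sigma_k(Y^\circ)$. For $a>r_\infty$, the quantity $\delta\sigma_a(Y^\circ)^2$ is the difference between the maxima of $\Delta^\circ$ at ranks $a$ and $a-1$. Hence $\delta\sigma_a(Y^\circ)^2/n\to\nu(\ell_a)+\ell_a$. For $a\le r_\infty$ the same ratio diverges. The function $\nu(\ell)+\ell$ is constant up to $\sqrt\gamma$ and strictly increasing afterwards, so $\vartheta\le1-c$ w.h.p.

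Write $Y^\circ=[Y^\circ]_k+N$. If $N\ne0$, then $[Y^\circ]_k$ is also a best rank-$k$ approximation of $[Y^\circ]_k+N/\vartheta$. In either case, every $L$ of rank at most $k$ satisfies
$$2\langle N,L-[Y^\circ]_k\rangle\le\vartheta\|L-[Y^\circ]_k\|_F^2 .$$
Therefore
$$\|Y^\circ-L\|_F^2-\|N\|_F^2\ge(1-\vartheta)\|L-[Y^\circ]_k\|_F^2 .$$
At an asymptotic minimizer the left side is $o_P(n)$. \qed

\subsection{Proof of Thm.~\ref{cv}}\label{pf_cv}

Let $A^f$ keep the weights in fold $f$ and be zero elsewhere. Both $A^f$ and $A-A^f$ satisfy Assumption 2, with second moments $\delta/K$ and $\delta(1-1/K)$. With $H^f=\hat L^f_k-X$,
$$\mathrm{CV}(k)-\|Z\|_F^2=\sum_{f=1}^K\Big(\|A^f\odot H^f\|_F^2-2\langle Z,A^f\odot H^f\rangle\Big).$$
Given $A$ and the folds, the noise in fold $f$ is independent of $H^f$. So the inner product is $O_P(\|A^f\odot H^f\|_F)$.

Let $k\ge r_\infty$. The training problem has spike strengths $\ell'$. By Thm.~\ref{main} and \eqref{iso} with $A'=A^f$,
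$$\|A^f\odot H^f\|_F^2=\frac\delta K\|H^f\|_F^2+o_P(n)=\frac{n\,\cR_k(\ell')}{K-1}+o_P(n).$$
Summing over $f$ gives the limit.

Let $k<r_\infty$, and suppose $\|A^f\odot H^f\|_F^2\le Mn$ for a fixed $M$. By parts 3 and 1 of Lemma~\ref{unif} for the weights $A^f$, some bulk block of $H^f$ has squared Frobenius norm $O(n)$. But this norm is at least $\sigma_{k+1}(X_0)=(1+o(1))s_{k+1}$, and $s_{k+1}^2/n\to\infty$. So $\|A^f\odot H^f\|_F^2/n\to\infty$ in probability, and the limit is $+\infty$.

Finally, for $k>r_\infty$ we have $\cR_k(\ell')-\cR_{k-1}(\ell')=e(\ell'_k)-\ell'_k$. This is negative if $\ell'_k>\ell_*$ and positive if $\ell'_k<\ell_*$, which identifies $\hat k$. \qed

\end{document}
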